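\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hyperfootnotes=false]{hyperref}
\usepackage{enumerate}

\allowdisplaybreaks[2]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}

\title[Universal portfolios for concave generating functions]{Universal portfolios for concave generating functions: a sharp threshold}
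\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We study when a model-free investor, trading in continuous time, can keep up with the best retrospectively chosen portfolio generated by a concave function. For every family of concave generating functions with uniform entropy of order $\epsilon^{-\alpha}$, $\alpha < 1$, we construct a long-only portfolio whose logarithmic wealth falls short of that of any member by at most a multiple of $(1 + \Gamma)^{\alpha/(1+\alpha)}$, where $\Gamma$ is the drift in that member's master formula. The exponent is optimal, and no bound on derivatives is needed. The result applies to all concave generating functions of two assets, for which Cover's mixture fails whatever the prior, and to rank-based families in any dimension. The condition $\alpha < 1$ cannot be relaxed. With $d \geq 3$ assets, the best retrospectively chosen wealth is infinite in every continuous semimartingale market whose covariance has rank at least two. If the generating functions are smoothed at scale $\delta$, the time needed to catch up with the best one is $\delta^{-(d-3)+o(1)}$.
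\end{abstract}

\maketitle

\section{Introduction}

Two theories propose ways of investing well without estimating expected returns. Universal portfolio theory goes back to T.~Cover \cite{Cover1991}; see \cite{Jamshidian1992} for continuous time. It shows that spreading one's capital over all constantly rebalanced portfolios earns the growth rate of the one which turns out to be best. Stochastic portfolio theory (SPT), due to R.~Fernholz \cite{Fernholz1999,Fernholz2002}, attaches a long-only portfolio to every positive concave function $G$ of the market weights $\mu = (\mu^1, \ldots, \mu^d)$. Its wealth $V^G$ relative to the market obeys the master formula
\begin{equation*}
  \log V^G_T = \log \frac{G(\mu_T)}{G(\mu_0)} + \Gamma^G_T,
\end{equation*}
in which the drift $\Gamma^G$ is non-decreasing. These portfolios are central to SPT. In discrete time they are the only portfolio maps which are guaranteed to profit from volatility \cite{Pal2016}, and they are the natural class for robust growth under long-only constraints \cite{Itkin2022}.

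Fernholz and Karatzas \cite[Remark~11.7]{Fernholz2009} asked how the two theories are connected. The strongest connection one could hope for is a Cover theorem for Fernholz's class, that is, a single portfolio which performs as well as the best concave function chosen with hindsight. Wong \cite{Wong2015} proved such a theorem in discrete time, provided that the empirical law of consecutive market weights converges to an absolutely continuous limit, and he raised the problem of quantitative bounds.

In continuous time, the known results concern smooth subfamilies. Cuchiero, Schachermayer and Wong \cite{Cuchiero2019} treat generating functions in a fixed ball of $C^{2+\gamma}$, and bound the gap in logarithmic wealth by $o(\max_i [\mu]^{ii}_T)$. Allan, Cuchiero, Liu and Pr\"omel \cite{Allan2023} use rough integration to include smooth portfolios of non-gradient type, with a gap which is small compared to a polynomial in rough path norms. As they point out in \cite[Remark~4.14]{Allan2023}, these pathwise estimates do not yet say that the universal portfolio does as well as the best one. The smoothness bounds are also a real restriction. They limit how sharply a portfolio may rebalance, and they exclude the entropy-weighted, diversity-weighted and equal-weighted portfolios.

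The goal of this article is to decide whether Cover's theorem holds for Fernholz's class in continuous time. The answer is positive for two assets and negative for three or more. Both answers are instances of one threshold in the metric entropy of the family of generating functions. Our main contributions are the following.

\begin{itemize}
  \item Let $\cG$ be a family of concave generating functions whose logarithms have uniform $\epsilon$-entropy at most $A \epsilon^{-\alpha}$, with $\alpha < 1$. In Theorem~\ref{thm: main} we construct a long-only portfolio $\pi$ such that
  \begin{equation*}
    \log V^\pi_T \geq \log V^G_T - C_\alpha A^{\frac{1}{1+\alpha}} (A + \Gamma^G_T)^{\frac{\alpha}{1+\alpha}} \qquad \text{for all } G \in \cG \text{ and } T \geq 0.
  \end{equation*}
  This holds for typical market paths, that is, outside a set of paths on which an explicit strategy earns unbounded profit with bounded risk. The gap is measured against the competitor's own drift. The constant involves neither the dimension nor any derivative of $G$.
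  \item Theorem~\ref{thm: two assets} applies this to \emph{all} concave generating functions when $d = 2$, and to rank-based families containing that of Campbell and Wong \cite{Campbell2022} for every $d$. With $L_T$ the best logarithmic wealth and $R_T = \max_{t \leq T} \max_i \log(1/\mu^i_t)$, we obtain
  \begin{equation*}
    \log V^\pi_T \geq L_T - C R_T^{2/3} (R_T + L_T)^{1/3}
  \end{equation*}
  for an absolute constant $C$. In particular, $\pi$ attains the best growth rate in every coherent market. The exponents are optimal (Theorem~\ref{thm: lower bound}), and Cover's mixture satisfies no bound of this kind, for any prior (Proposition~\ref{prop: mixture fails}).
  \item The concave functions of three assets have entropy exponent $\alpha = 1$. Theorem~\ref{thm: infinite} shows that, for $d \geq 3$, the best retrospectively chosen wealth is \emph{infinite} as soon as the covariance has had rank at least two on a non-negligible set of times. This holds in every continuous semimartingale model. It holds for every single price path in the sense of \cite{Allan2023} if the rank is at least three. No portfolio is then universal, however the gap is normalized.
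  \item For $d \geq 3$, Theorem~\ref{thm: resolution} quantifies what can still be achieved. If Lipschitz concave functions are smoothed at scale $\delta$, then in non-degenerate It\^o markets the horizon needed to catch up with the best of them is $\delta^{-(d-3)+o(1)}$.
\end{itemize}

The positive results rest on the observation that changing the generating function costs only the uniform distance between the logarithms of the old and the new function. One may therefore move capital towards functions with a large drift much faster than Cover's mixture does, provided that one moves it between nearby functions. This turns the problem into one of online learning with movement costs \cite{Blum2000}. We solve it by exponential weights on a tree, a device borrowed from metrical task systems \cite{Bubeck2021,Coester2019} and from chaining forecasters \cite{CesaBianchi1999}. The control of additive functionals by the uniform distance of their potentials is classical; see e.g.~\cite{Bass1992}.

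The negative result uses a Monge--Amp\`ere equation to concentrate the curvature of $G$ on the range of the market path. The computation is familiar from the Aleksandrov--Krylov estimates \cite{Krylov1980} and from the transport proof of the isoperimetric inequality \cite{Villani2003}. A related rigidity phenomenon for singular measures is the subject of \cite{DePhilippis2016}.

\medskip

\noindent\textbf{Outline:} Section~\ref{sec: setting} sets up the pathwise market. In Section~\ref{sec: universal} we construct the universal portfolio and prove its performance bound. Section~\ref{sec: three assets} shows that the benchmark is infinite for three or more assets. Section~\ref{sec: sharpness} contains the lower bounds and the result on smoothed generating functions. Appendix~\ref{sec: appendix} proves a lemma on the range of planar semimartingales.

\section{Pathwise portfolios and the master formula}\label{sec: setting}

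This section fixes the market and the portfolios. We only need F\"ollmer's It\^o formula \cite{Follmer1981}, in its version with a parameter of finite variation.

\subsection{Basic notation}

Let $d \geq 2$, let $\Delta^d := \{x \in \R^d : \sum_i x^i = 1\}$, and let $\Delta^d_+$ be the set of points of $\Delta^d$ with strictly positive coordinates. Its barycentre is $\bar{x}$. For symmetric matrices we write $M : N := \operatorname{tr}(MN)$. The Lebesgue measure of a set $E$ is $|E|$. The letters $c$ and $C$ denote positive constants which may change from line to line.

We shall use two entropy estimates. For a fixed ball or cube in $\R^n$ and $\epsilon \in (0,1]$, the logarithm of the number of sets of uniform diameter $\epsilon$ needed to cover
\begin{itemize}
  \item a uniformly bounded and uniformly Lipschitz family of concave functions is at most $C \epsilon^{-n/2}$ (Bronshtein \cite{Bronshtein1976}),
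  \item a bounded subset of $C^m$ is at most $C \epsilon^{-n/m}$ (Kolmogorov--Tikhomirov \cite{Kolmogorov1961}).
\end{itemize}

\subsection{The financial market}

\begin{definition}
  A \emph{market path} is a continuous path $\mu \colon [0,\infty) \to \Delta^d_+$, together with a sequence of partitions of vanishing mesh along which the sums of $(\mu_t - \mu_s)^{\otimes 2}$ converge locally uniformly to a continuous limit $[\mu]$.
\end{definition}

The market weights of every price path in the sense of \cite{Allan2023}, that is, of every positive path with Property (RIE), form a market path. They also have finite $p$-variation on compacts for some $p < 3$.

A \emph{model} is a continuous semimartingale $\mu$ with values in $\Delta^d_+$, on a filtered probability space satisfying the usual conditions. Almost all of its sample paths are market paths. A model satisfies ``no unbounded profit with bounded risk'' (NUPBR) if and only if
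\begin{equation}\label{eq: structure}
  \mu = \mu_0 + M + \int_0^\cdot \d [M]_t \, \lambda_t, \qquad \int_0^T \lambda_t^\top \d [M]_t \, \lambda_t < \infty \quad \text{for all } T,
\end{equation}
for a local martingale $M$ and a predictable process $\lambda$; see \cite{Hulley2010}.

\subsection{Portfolios and their wealth processes}

A portfolio $\pi$ takes values in $\Delta^d$, and it is \emph{long-only} if its coordinates are non-negative. Its wealth relative to the market is given by
\begin{equation}\label{eq: wealth}
  \log V^\pi_T = \int_0^T \frac{\pi_t}{\mu_t} \cdot \d \mu_t - \frac{1}{2} \int_0^T \Big(\frac{\pi_t}{\mu_t}\Big)^{\otimes 2} : \d [\mu]_t;
\end{equation}
see \cite[Proposition~3.9]{Allan2023}. In a model, any predictable $\pi$ for which the It\^o integral exists is allowed. On a market path we use the following class.

\begin{definition}
  A portfolio is \emph{elementary} if every bounded time interval splits into finitely many intervals, on each of which
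  \begin{equation}\label{eq: generated}
    \pi^i_t = \mu^i_t \big(y^i_t + 1 - \mu_t \cdot y_t\big), \qquad y_t = \nabla_x \log F(z_t,\mu_t),
  \end{equation}
  for a continuous path $z$ of finite variation and a function $F$ which is smooth and positive near the range of $(z,\mu)$. It is \emph{non-anticipative} if $\pi_t$ is a measurable function of $(\mu,[\mu])|_{[0,t]}$.
\end{definition}

For an elementary portfolio, the first integral in \eqref{eq: wealth} exists as a limit of left-point Riemann sums. It agrees with the rough integral under Property (RIE) and, for non-anticipative portfolios, with the It\^o integral in a model. Since the increments of $\mu$ sum to zero, $\pi/\mu$ may be replaced by $y$ in \eqref{eq: wealth}. On each of the above intervals, It\^o's formula then gives the generalized master formula of \cite{Strong2014,Schied2018}:
\begin{equation}\label{eq: general master}
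  \log \frac{V^\pi_t}{V^\pi_s} = \log \frac{F(z_t,\mu_t)}{F(z_s,\mu_s)} - \int_s^t \frac{\nabla_z F \cdot \d z + \frac{1}{2} \D^2_x F : \d [\mu]}{F}.
\end{equation}

Finite buy-and-hold mixtures of elementary portfolios are again elementary. Indeed, after adding one coordinate to $z$, we can arrange that $V^\pi = F(z,\mu)$. This means that the numerator in \eqref{eq: general master} vanishes, which is a linear condition on $F$. A convex combination of such functions thus generates the wealth-weighted average of the portfolios, and its wealth is the same convex combination of the wealths.

If $F = G$ depends on $x$ only, we write $\pi^G$ and $V^G$, and \eqref{eq: general master} becomes
\begin{equation}\label{eq: master}
  \log V^G_T = \log \frac{G(\mu_T)}{G(\mu_0)} + \Gamma^G_T, \qquad \Gamma^G_T := -\frac{1}{2} \int_0^T \frac{\D^2 G(\mu_t)}{G(\mu_t)} : \d [\mu]_t.
\end{equation}
Let $\cC$ be the set of all smooth concave functions $G \colon \Delta^d_+ \to (0,\infty)$. For $G \in \cC$, the drift $\Gamma^G$ is non-decreasing. The portfolio $\pi^G$ is long-only, because the tangent planes of $G$ are non-negative at the vertices of the simplex. Smoothness is only assumed so that $V^G$ is defined on every market path; see Remark~\ref{rem: kinks}.

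\subsection{Typical paths}

The following is a variant of Vovk's notion of typical price paths \cite{Vovk2012,Perkowski2016}.

\begin{definition}
  A set of market paths is \emph{negligible} if there are non-anticipative elementary portfolios $\phi^j$ and weights $p_j > 0$ with $\sum_j p_j \leq 1$ such that, on each of its paths, $Y := \sum_j p_j V^{\phi^j}$ is unbounded on some bounded time interval. A statement holds for \emph{typical} paths if it holds outside a negligible set.
\end{definition}

Countable unions of negligible sets are negligible. Under \eqref{eq: structure}, multiplication by the stochastic exponential of $-\int \lambda \cdot \d M$ turns every $V^{\phi^j}$ into a positive local martingale. The maximal inequality, applied to the partial sums of $Y$, then shows that $Y$ is almost surely locally bounded. A statement about typical paths therefore holds almost surely in every model with (NUPBR).

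\section{Universal portfolios and their performance}\label{sec: universal}

In this section we construct a universal portfolio for every family of entropy exponent less than one, and then specialize to two assets and to rank-based portfolios.

\subsection{Families of generating functions}

Fix a set $D \subseteq \Delta^d_+$ which is contained in the closure of its relative interior. Until the end of Section~\ref{subsec: main}, all market paths take values in $D$. We measure the distance between $G, H \in \cC$ by $\sup_D |\log(G/H)|$.

\begin{assumption}\label{ass: entropy}
  There are $\alpha \in (0,1)$ and $A \geq 1$ such that, for every $\epsilon \in (0,1]$, the family $\cG \subseteq \cC$ can be covered by at most $\exp(A \epsilon^{-\alpha})$ sets of diameter at most $\epsilon$.
\end{assumption}

We put $\beta := (1 + \alpha)/2$, so that $\beta - \alpha = 1 - \beta > 0$. Until the end of Section~\ref{subsec: main}, the constants $c, C$ depend only on $\alpha$.

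Choose a finite or infinite sequence $\cG_0 \subseteq \cG$ which is dense for locally uniform convergence in $C^2$. Functions which agree on $D$ have the same wealth and drift, so we may assume that the members of $\cG_0$ are at positive distance from each other. By taking successive common refinements, we find nested partitions $\cA_0, \cA_1, \ldots$ of $\cG_0$ with the following properties. The cells of $\cA_k$ have diameter at most $2^{-k}$. There are at most $e^A$ cells in $\cA_0$, and each cell of $\cA_{k-1}$ has at most $\exp(A 2^{\alpha k})$ children in $\cA_k$.

Let $q$ be uniform on $\cA_0$, and let each cell pass its $q$-mass in equal parts to its children. Then
\begin{equation}\label{eq: prior}
  q(u) \geq e^{-h_k} \quad \text{for } u \in \cA_k, \qquad \# \cA_k \leq e^{h_k}, \qquad h_k := A \sum_{j=0}^k 2^{\alpha j} \leq C A 2^{\alpha k}.
\end{equation}
For $G \in \cG_0$, let $G_k$ be the first member of the sequence $\cG_0$ which lies in the same cell of $\cA_k$ as $G$. For each fixed $G$, we have $G_k = G$ for all large $k$.

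We replace $G$ by $G_k$ for as long as this loses little drift. Set $\sigma_0 := 0$,
\begin{equation*}
  \sigma_{k+1} := \inf \Big\{t \geq \sigma_k : \sup_{G \in \cG_0} \big[(\Gamma^G - \Gamma^{G_k})_t - (\Gamma^G - \Gamma^{G_k})_{\sigma_k}\big] > (k+1)^{-2}\Big\},
\end{equation*}
and $\zeta := \lim_k \sigma_k$. Whether $\sigma_k < t$ is determined by the path up to time $t$.

The \emph{expert} attached to $G \in \cG_0$ is the portfolio which equals $\pi^{G_k}$ on $(\sigma_k,\sigma_{k+1}]$. On $[0,\zeta)$, its logarithmic wealth is $g^G + \widehat{\Gamma}^G$. Here $g^G$ and $\widehat{\Gamma}^G$ are the continuous functions, starting from zero, which on $[\sigma_k,\sigma_{k+1}]$ have the increments of $\log G_k(\mu)$ and $\Gamma^{G_k}$, respectively. On $[0,\sigma_{K+1}]$, the expert depends only on the cell of $\cA_K$ containing $G$.

\begin{lemma}\label{lem: experts}
  For $G \in \cG_0$ and $t < \zeta$, we have
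  \begin{equation*}
    \widehat{\Gamma}^G_t \geq \Gamma^G_t - 2 \qquad \text{and} \qquad \Big|g^G_t - \log \frac{G(\mu_t)}{G(\mu_0)}\Big| \leq 4.
  \end{equation*}
  If $G$ and $H$ lie in the same cell of $\cA_\ell$, then $|g^G_t - g^H_t| \leq 5 \cdot 2^{-\ell}$.
\end{lemma}

\begin{proof}
  By the definition of $\sigma_{k+1}$ and by continuity, the increment of $\Gamma^G - \Gamma^{G_k}$ over $[\sigma_k \wedge t,\sigma_{k+1} \wedge t]$ is at most $(k+1)^{-2}$. This gives the first claim. For $t \in [\sigma_K,\sigma_{K+1}]$, we have
  \begin{equation*}
    g^G_t = \log G_K(\mu_t) - \log G_0(\mu_0) - \sum_{k=1}^K \log \frac{G_k}{G_{k-1}}(\mu_{\sigma_k}),
  \end{equation*}
  and the $k$-th summand is bounded in modulus by $2^{1-k}$. The second claim follows. For the third, we note that $G_k = H_k$ for $k \leq \ell$, so that the difference is at most $2^{-\ell} + 2 \sum_{k > \ell} 2^{1-k}$.
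\end{proof}

\subsection{Exponential weights on the drift}

The first lemma identifies the cost of moving between experts.

\begin{lemma}\label{lem: mixing}
  Consider finitely many experts $\pi^j$, with associated functions $g^j$ and $\widehat{\Gamma}^j$. Let $m$ be a continuous path of probability vectors of finite variation. Then $\pi := \sum_j m^j \pi^j$ is elementary, and for $T < \zeta$,
  \begin{equation*}
    \log V^\pi_T \geq \sum_j m^j_T g^j_T - \sum_j \int_0^T g^j \dd m^j + \sum_j \int_0^T m^j \dd \widehat{\Gamma}^j.
  \end{equation*}
\end{lemma}

\begin{proof}
  On $[\sigma_k,\sigma_{k+1}]$, we have $g^j = \log G^j(\mu)$ for functions $G^j \in \cC$, namely suitable constant multiples of the current generating functions. As \eqref{eq: generated} is affine in $y$, the portfolio $\pi$ is generated there by $F(m,x) = \prod_j G^j(x)^{m^j}$. With $y^j := \nabla \log G^j$ and $y := \sum_j m^j y^j$, we compute
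  \begin{equation*}
    -\frac{\D^2_x F}{F} = -\sum_j m^j \frac{\D^2 G^j}{G^j} + \sum_j m^j (y^j - y)^{\otimes 2}.
  \end{equation*}
  The last matrix is positive semi-definite. We apply \eqref{eq: general master} and sum over $k$.
\end{proof}

We now define a portfolio $\pi^{[v]}$ for each $\ell \geq 0$ and $v \in \cA_\ell$. It uses the learning rates
\begin{equation*}
  \lambda_k := c \, 2^{\beta(k - \ell)}, \quad k > \ell,
\end{equation*}
with $c$ chosen so small that
\begin{equation}\label{eq: rates}
  \sum_{k > \ell} 5 \cdot 2^{1-k} \lambda_k \leq 2^{-\ell}. \qquad \text{We then also have} \qquad \sum_{k > \ell} \frac{A 2^{\alpha k}}{\lambda_k} \leq C A 2^{\alpha \ell}.
\end{equation}
Both series converge because $\alpha < \beta < 1$.

Fix $K \geq \ell$ and consider times up to $\sigma_{K+1}$. We attach a triple $(\pi^u,g^u,U^u)$ to every descendant $u$ of $v$ of level at most $K$, and to $v$ itself. For $u \in \cA_K$, it consists of the common expert of the cell $u$ and its functions $g$ and $\widehat{\Gamma}$. For $u \in \cA_{k-1}$, $\ell < k \leq K$, with $n_u$ children $u'$, we set
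\begin{equation*}
  U^u := \frac{1}{\lambda_k} \log \bigg(\frac{1}{n_u} \sum_{u'} e^{\lambda_k U^{u'}}\bigg), \qquad w^{u'} := \frac{1}{n_u} e^{\lambda_k (U^{u'} - U^u)}, \qquad (\pi^u,g^u) := \sum_{u'} w^{u'} (\pi^{u'},g^{u'}).
\end{equation*}
Increasing $K$ changes nothing up to time $\sigma_{K+1}$, since all descendants of a cell of $\cA_K$ then carry the same triple. Hence $\pi^{[v]} := \pi^v$ is well-defined and non-anticipative on $[0,\zeta)$.

\begin{lemma}\label{lem: tree}
  For $v \in \cA_\ell$, $G \in v$ and $T < \zeta$, we have
  \begin{equation*}
    \log V^{\pi^{[v]}}_T \geq \log V^G_T - 2^{-\ell} \Gamma^G_T - C A 2^{\alpha \ell}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Choose $K \geq \ell$ with $T \leq \sigma_{K+1}$. For a leaf $j \in \cA_K$ below $u$, let $m^{u,j}$ be the product of the weights $w$ on the way from $u$ to $j$. Then $\pi^u = \sum_j m^{u,j} \pi^j$ and $g^u = \sum_j m^{u,j} g^j$. For $u \in \cA_{k-1}$, differentiation gives
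  \begin{equation*}
    \d U^u = \sum_{u'} w^{u'} \dd U^{u'}, \qquad \d w^{u'} = \lambda_k w^{u'} (\d U^{u'} - \d U^u).
  \end{equation*}
  By induction, $\d U^u = \sum_j m^{u,j} \dd \widehat{\Gamma}^j$. In particular, every $U^u$ is non-decreasing, which is where concavity is used.

  Both $g^u$ and $g^{u'}$ are convex combinations of the functions $g^j$ of leaves below $u$. By Lemma~\ref{lem: experts}, they differ by at most $5 \cdot 2^{1-k}$. Thus, as measures in time,
  \begin{equation*}
    \sum_{u'} g^{u'} \dd w^{u'} = \lambda_k \sum_{u'} w^{u'} (g^{u'} - g^u) \dd U^{u'} \leq 5 \cdot 2^{1-k} \lambda_k \dd U^u.
  \end{equation*}
  By the product rule,
  \begin{equation*}
    \sum_j g^j \dd m^{u,j} = \sum_{u'} g^{u'} \dd w^{u'} + \sum_{u'} w^{u'} \sum_j g^j \dd m^{u',j}.
  \end{equation*}
  An induction from the leaves upwards now yields $\sum_j g^j \dd m^{u,j} \leq \sum_{i=k}^K 5 \cdot 2^{1-i} \lambda_i \dd U^u$. For $u = v$, this is at most $2^{-\ell} \dd U^v$ by \eqref{eq: rates}. Since $U^v_0 = 0$, Lemma~\ref{lem: mixing} gives
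  \begin{equation*}
    \log V^{\pi^{[v]}}_T \geq g^v_T + (1 - 2^{-\ell}) U^v_T.
  \end{equation*}

  Finally, $U^u \geq U^{u'} - \lambda_k^{-1} \log n_u$ for every child $u'$ of $u \in \cA_{k-1}$. Following the cells containing $G$ and using \eqref{eq: rates}, we find $U^v_T \geq \widehat{\Gamma}^G_T - C A 2^{\alpha \ell}$. Moreover, $g^v_T \geq g^G_T - 5$. The claim follows from Lemma~\ref{lem: experts} and \eqref{eq: master}.
\end{proof}

\subsection{The universal portfolio}\label{subsec: main}

It remains to show that the approximations are refined only finitely often in finite time. For this we use portfolios which extrapolate between neighbouring generating functions. They only serve to describe the exceptional set, and the universal portfolio never holds them.

\begin{lemma}\label{lem: no explosion}
  We have $\zeta = \infty$ for typical paths, and for every path if $\cG$ is finite.
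\end{lemma}

\begin{proof}
  If $\cG$ is finite, then $G_k = G$ for all $G \in \cG_0$ once $k$ is large, and so $\sigma_{k+1} = \infty$.

  In general, put $\Lambda_k := 2^{\beta k}$ and $s_k := 2^{-(1-\beta)k}$. By a pair of level $k \geq 1$ we mean a pair $(H,H')$ of the form $(G_k,G_{k-1})$ or $(G_{k-1},G_k)$. There are at most $2 e^{h_k}$ of them. To each we associate
  \begin{equation*}
    F := H' + \Lambda_k (H - H').
  \end{equation*}
  On $D$ we have $|H/H' - 1| \leq 4 \cdot 2^{-k}$ and $|F/H' - 1| \leq 4 s_k$. Hence there is $k_1 = k_1(\alpha)$ such that, for $k \geq k_1$, the ratios $H/F$ and $H'/F$ lie in $[1 - C s_k, 1 + C s_k] \subseteq [1/2,2]$ on $D$. In particular, $F$ generates a portfolio. (On paths which leave $D$, we let it switch to the market portfolio when $F \leq H'/4$.) Since $F \dd \Gamma^F$ is linear in $F$,
  \begin{equation}\label{eq: extrapolation}
    \Gamma^F_t \geq \Lambda_k (1 - C s_k) \Gamma^H_t - \Lambda_k (1 + C s_k) \Gamma^{H'}_t.
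  \end{equation}
  Give each such portfolio of level $k \geq k_1$ the weight $2^{-k-1} e^{-h_k}$, and let $Y$ be the weighted sum of their wealths. We show that $\zeta \geq T$ on every path for which $Y$ is bounded on $[0,T]$.

  Below, $B$ denotes constants which may depend on the path, $T$ and $\cG$, but not on $k$, $G$ or $t \leq T$. Every $\log F$ is within a bounded distance on $D$ of one of the finitely many functions $\log G_0$. Therefore $|\log(F(\mu_t)/F(\mu_0))| \leq B$, and \eqref{eq: master} and \eqref{eq: prior} give $\Gamma^F_t \leq B 2^{\alpha k} = B \Lambda_k s_k$. We insert this into \eqref{eq: extrapolation}, for both orders of the pair. For $x_k := 1 + \Gamma^{G_k}_t$, we obtain
  \begin{equation*}
    |x_k - x_{k-1}| \leq B s_k (x_k + x_{k-1}), \qquad k \geq k_1.
  \end{equation*}
  Once $B s_k \leq 1/2$, this implies $x_k \leq (1 + 4 B s_k) x_{k-1}$. As $\sum_k s_k < \infty$ and every level is finite, the $x_k$ are bounded uniformly in $k$, $G$ and $t \leq T$. Summing the increments, and recalling that $G_k = G$ eventually, we get
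  \begin{equation*}
    \sup_{G \in \cG_0} \sup_{t \leq T} |\Gamma^G_t - \Gamma^{G_k}_t| \leq B s_k.
  \end{equation*}
  For large $k$ we have $2 B s_k \leq (k+1)^{-2}$, and hence $\sigma_{k+1} \geq T$.
\end{proof}

The \emph{universal portfolio} $\pi$ associated with $\cG$ is the buy-and-hold mixture with wealth
\begin{equation}\label{eq: universal}
  V^\pi := \sum_{\ell \geq 0} 2^{-\ell-1} \sum_{v \in \cA_\ell} q(v) V^{\pi^{[v]}}.
\end{equation}
Up to time $\sigma_{K+1}$, each $\pi^{[v]}$ of level $\ell \geq K$ is the expert of its ancestor in $\cA_K$. So the mixture is in fact finite on compact subsets of $[0,\zeta)$, and $\pi$ is elementary there. At each time, $\pi_t$ is a finite convex combination of portfolios $\pi^G_t$ with $G \in \cG$.

\begin{theorem}\label{thm: main}
  Suppose that $\cG$ satisfies Assumption~\ref{ass: entropy}. The universal portfolio $\pi$ is non-anticipative and long-only. For every market path with values in $D$, every $T < \zeta$ and every $G \in \cG$,
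  \begin{equation}\label{eq: main bound}
    \log V^\pi_T \geq \log V^G_T - C A^{\frac{1}{1+\alpha}} \big(A + \Gamma^G_T\big)^{\frac{\alpha}{1+\alpha}},
  \end{equation}
  where $C$ depends only on $\alpha$. We have $\zeta = \infty$ for typical paths, and for all paths if $\cG$ is finite.
\end{theorem}

\begin{proof}
  Let $G \in \cG_0$ and $\ell \geq 0$. We keep only the term of \eqref{eq: universal} for which $G \in v \in \cA_\ell$. By \eqref{eq: prior} and Lemma~\ref{lem: tree},
  \begin{equation*}
    \log V^\pi_T \geq \log V^G_T - 2^{-\ell} \Gamma^G_T - C A 2^{\alpha \ell}.
  \end{equation*}
  Choosing $\ell$ with $2^\ell \leq (1 + \Gamma^G_T/A)^{1/(1+\alpha)} < 2^{\ell+1}$ gives \eqref{eq: main bound}. Both $V^G_T$ and $\Gamma^G_T$ are continuous in $G$ for locally uniform convergence in $C^2$, so the bound extends to all of $\cG$. The last assertion is Lemma~\ref{lem: no explosion}.
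\end{proof}

\subsection{Two assets, and rank-based portfolios in any dimension}

Let $g$ range over all smooth, positive, concave functions on $(0,1)$. We consider the families
\begin{enumerate}[(a)]
  \item $G(x) = g(x^1)$, for $d = 2$;
  \item $G(x) = \frac{1}{d} \sum_{i=1}^d g(x^i)$ and $G(x) = \prod_{i=1}^d g(x^i)^{1/d}$, for any $d \geq 2$.
\end{enumerate}
Family (a) is the whole of $\cC$. Family (b) contains the entropy function, the sums $\sum_i (x^i)^p$ for $p \in (0,1)$, and the generator of the equal-weighted portfolio. The products in (b) are the rank-based generating functions of \cite{Campbell2022}, here without any bound on the second derivative. Multiplying $G$ by a constant does not change the portfolio, so we normalize $g(1/2) = 1$.

\begin{lemma}\label{lem: entropy}
  Let $R \geq 1$, and suppose that $D_R := \{x \in \Delta^d_+ : \min_i x^i \geq e^{-R}\}$ has interior points. On $D_R$, each of the families \textup{(a)} and \textup{(b)} satisfies Assumption~\ref{ass: entropy} with $\alpha = 1/2$ and $A = CR$, for an absolute constant $C$.
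\end{lemma}

\begin{proof}
  In each case, $\sup_{D_R} |\log(G/\widetilde{G})|$ is at most the supremum of $|\log(g/\widetilde{g})|$ over $[e^{-R},1 - e^{-R}]$, when $G$ and $\widetilde{G}$ are of the same form. Cover this interval by at most $CR$ of the intervals $[2^{-j-1},2^{-j}]$, $j \geq 1$, and their mirror images about $1/2$. Concavity and positivity give
  \begin{equation}\label{eq: log derivative}
    |g'(x)/g(x)| \leq 1/\min(x,1-x).
  \end{equation}
  Hence $\log g$ varies by at most $1$ on each of these intervals. Starting from $g(1/2) = 1$, there are thus at most $(C/\epsilon)^{CR}$ possibilities for the values of $\log g$ at the endpoints, rounded to multiples of $\epsilon/4$.

  On each interval, divide $g$ by its value at the left endpoint and rescale the interval to $[0,1]$. The result is concave and $e$-Lipschitz, with values in $[1/e,e]$. By Bronshtein's estimate, specifying it to accuracy $c\epsilon$ costs entropy $C \epsilon^{-1/2}$. The total is at most $CR(\epsilon^{-1/2} + \log(C/\epsilon)) \leq CR\epsilon^{-1/2}$.
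\end{proof}

For either family $\cG$, set
\begin{equation*}
  L_T := \sup_{G \in \cG} \log V^G_T \geq 0, \qquad R_T := \max_{t \leq T} \max_{1 \leq i \leq d} \log \frac{1}{\mu^i_t} \geq \log 2.
\end{equation*}
The market is \emph{coherent} in the sense of \cite{Fernholz2002} precisely when $R_T = o(T)$.

\begin{theorem}\label{thm: two assets}
  For each of the families \textup{(a)} and \textup{(b)} there is a non-anticipative long-only portfolio $\pi$ such that, for typical market paths in $\Delta^d_+$ and all $T \geq 0$, we have $L_T < \infty$ and
  \begin{equation}\label{eq: two assets}
    \log V^\pi_T \geq L_T - C R_T^{2/3} (R_T + L_T)^{1/3},
  \end{equation}
  where $C$ is an absolute constant. In particular, $\liminf_{T \to \infty} (\log V^\pi_T)/L_T \geq 1$ if $R_T = o(L_T)$. On typical coherent paths,
  \begin{equation*}
    \liminf_{T \to \infty} \frac{\log V^\pi_T}{T} \geq \liminf_{T \to \infty} \frac{L_T}{T} \qquad \text{and} \qquad \limsup_{T \to \infty} \frac{\log V^\pi_T}{T} \geq \limsup_{T \to \infty} \frac{L_T}{T}.
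  \end{equation*}
\end{theorem}

\begin{proof}
  Let $\rho_{-1} := 0$ and $\rho_j := \inf \{t : R_t \geq 2^j\}$ for $j \geq 0$. On each non-empty interval $(\rho_{j-1},\rho_j]$, we use the universal portfolio for $D = D_{2^j}$, applied to the path $t \mapsto \mu_{(\rho_{j-1} + t) \wedge \rho_j}$. The set of paths for which one of these portfolios has $\zeta < \infty$ is negligible. To see this, run the portfolios of Lemma~\ref{lem: no explosion} on the respective interval, and hold the market otherwise.

  Only indices with $2^j \leq 2 R_T$ are used up to time $T$. Logarithmic wealth is additive over the intervals, and $\Gamma^G$ is non-decreasing. Thus Theorem~\ref{thm: main} and Lemma~\ref{lem: entropy} give
  \begin{equation*}
    \log V^G_T - \log V^\pi_T \leq C \sum_{2^j \leq 2 R_T} 2^{2j/3} (2^j + \Gamma^G_T)^{1/3} \leq C R_T^{2/3} (R_T + \Gamma^G_T)^{1/3}.
  \end{equation*}
  By concavity, $2 \min(x,1-x) \leq g(x) \leq 2$. So $|\log G(\mu_t)| \leq R_T$ for $t \leq T$, and $\Gamma^G_T \leq \log V^G_T + 2 R_T$. Since $V^\pi_T$ is finite, it follows that $\log V^G_T$ is bounded uniformly in $G$, and then that \eqref{eq: two assets} holds. By Young's inequality, $\log V^\pi_T \geq (1 - \eta) L_T - C \eta^{-1/2} R_T$ for every $\eta \in (0,1)$. This implies the remaining statements.
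\end{proof}

\begin{remark}\label{rem: kinks}
  In a model with \textup{(NUPBR)}, the benchmark $L_T$ also dominates the portfolios obtained from a non-smooth concave $g$, with any Borel choice of supergradient. Indeed, the Bernstein polynomials of $g$ are concave and positive on $(0,1)$ and converge to $g$. Their derivatives converge to $g'$, locally boundedly, outside a countable set. The times at which $\mu^i$ lies in this set are not charged by $[\mu]^{ii}$, by the occupation time formula. By \eqref{eq: structure}, they are not charged by the drift of $\mu^i$ either. Hence the wealths converge in probability, by dominated convergence for stochastic integrals.
\end{remark}

\section{The best retrospectively chosen portfolio for three or more assets}\label{sec: three assets}

In this section we show that there is no analogue of Theorem~\ref{thm: two assets} for the whole class $\cC$ when $d \geq 3$.

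Write $\d [\mu] = a \dd \tau$, where $\tau := \operatorname{tr} [\mu]$. We say that $\mu$ \emph{has rank at least $k$ on $[0,T]$} if $\operatorname{rank} a_t \geq k$ on a subset of $[0,T]$ of positive $\d \tau$-measure. Fix a smooth radial probability density $\chi$ supported in the open unit ball of the Euclidean space under consideration. Let $f_\delta$ denote the convolution of a function $f$ with $\chi$ rescaled to radius $\delta$.

\subsection{Concentrating curvature on the market path}

\begin{proposition}\label{prop: transport}
  Let $\mu$ be a market path, let $P \colon \R^d \to \R^k$ be linear, and let $T, \delta > 0$. Let $E_\delta$ be the open $\delta$-neighbourhood of $E := P\mu([0,T])$, and set
  \begin{equation*}
    I_T := \int_0^T \det(P a_t P^\top)^{1/k} \dd \tau_t.
  \end{equation*}
  There is a convex $1$-Lipschitz function $f \colon \R^k \to \R$ such that, with $\omega_k$ the volume of the unit ball,
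  \begin{equation*}
    \int_0^T \D^2 f_\delta(P\mu_t) : \d [P\mu]_t \geq k \Big(\frac{\omega_k}{|E_\delta|}\Big)^{1/k} I_T.
  \end{equation*}
\end{proposition}

\begin{proof}
  By Brenier's theorem, there is a convex function $f$ whose gradient pushes the uniform distribution on $E_\delta$ to the uniform distribution on the unit ball. By McCann's change of variables formula, the density $Q$ of the absolutely continuous part of $\D^2 f$ satisfies $\det Q = \omega_k/|E_\delta|$ almost everywhere in $E_\delta$. For both results see \cite{McCann1997} and \cite[Theorems~2.12 and~4.8]{Villani2003}. We replace $f$ by the supremum of its affine minorants with slope in the closed unit ball. This leaves $f$ unchanged on $E_\delta$ and makes it $1$-Lipschitz on $\R^k$.

  For every positive semi-definite matrix $N$, the inequality of arithmetic and geometric means gives
  \begin{equation*}
    Q : N \geq k (\det Q \det N)^{1/k} = k \Big(\frac{\omega_k}{|E_\delta|}\Big)^{1/k} (\det N)^{1/k} \qquad \text{a.e.~in } E_\delta.
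  \end{equation*}
  The singular part of $\D^2 f$ is positive semi-definite. The same lower bound therefore holds for $\D^2 f_\delta(x) : N$ at every $x \in E$. We take $x = P\mu_t$ and $N = P a_t P^\top$, and integrate.
\end{proof}

\subsection{The benchmark is infinite}

For $\eta \in (0,1]$, let $\cC_\eta$ be the set of all $G \in \cC$ which are symmetric in the coordinates and whose portfolio satisfies
\begin{equation*}
  (1 - \eta) \mu^i \leq \pi^{G,i} \leq (1 + \eta) \mu^i, \qquad i = 1, \ldots, d,
\end{equation*}
in every state of the market. These portfolios are rank-based and uniformly close to the market portfolio.

\begin{theorem}\label{thm: infinite}
  Let $d \geq 3$, $T > 0$ and $\eta \in (0,1]$. Then
  \begin{equation*}
    \sup_{G \in \cC_\eta} V^G_T = \infty
  \end{equation*}
  holds
  \begin{enumerate}[(i)]
    \item in every model, almost surely on the event that $\mu$ has rank at least $2$ on $[0,T]$;
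    \item for every market path which has rank at least $3$ on $[0,T]$ and finite $p$-variation there for some $p < 3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $k = 2$ in case (i) and $k = 3$ in case (ii). A positive semi-definite matrix of rank at least $k$ has a non-singular principal $k \times k$ submatrix. Hence $I_T > 0$ for one of the finitely many projections $P$ onto $k$ coordinates.

  We claim that $|E| = 0$. In case (i), this holds almost surely for all these projections by Lemma~\ref{lem: range}. In case (ii), the set $E \subset \R^3$ is covered by $N + 1$ sets of diameter at most $C N^{-1/p}$, for every $N$. Thus $|E| \leq C N^{1 - 3/p} \to 0$. As $E$ is compact, we conclude that $|E_\delta| \to 0$ as $\delta \to 0$.

  For $\delta \leq 1$, take $f$ from Proposition~\ref{prop: transport}. Let $G$ be the average, over all permutations of the coordinates, of the function
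  \begin{equation*}
    x \mapsto 4 - \eta \big(f_\delta(Px) - f(P\bar{x})\big).
  \end{equation*}
  Then $G$ is smooth and concave, with $2 \leq G \leq 6$ on $\Delta^d_+$ and $|\nabla G| \leq \eta$. By \eqref{eq: generated}, $G \in \cC_\eta$. Each permutation contributes a non-negative amount to $\Gamma^G$. Keeping only the identity, we obtain
  \begin{equation}\label{eq: explosion}
    \log V^G_T \geq \frac{\eta k}{12 \, d!} \Big(\frac{\omega_k}{|E_\delta|}\Big)^{1/k} I_T - \log 3,
  \end{equation}
  which tends to infinity as $\delta \to 0$.
\end{proof}

Every portfolio has finite wealth at time $T$. Its gap to the best retrospectively chosen portfolio is thus infinite, even if it may sell short and knows the model. For $d = 3$, the functions used in the proof form a family with entropy at most $C \epsilon^{-1}$, by Bronshtein's estimate. Hence Theorem~\ref{thm: main} is false for $\alpha = 1$. The condition $\alpha < 1$ is not necessary for each individual family, as the smooth families of \cite{Cuchiero2019} show in high dimension.

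\begin{remark}
  On each of the paths in Theorem~\ref{thm: infinite}, a single concave function already has infinite wealth. Choose functions $G^j$ as in the proof, with $\Gamma^{G^j}_T \geq 4^j$, and put $G := \sum_{j \geq 1} 2^{-j} G^j$. This function is concave and of class $C^1$. Write $b^G_{s,t} := G(\mu_s) + \nabla G(\mu_s) \cdot (\mu_t - \mu_s) - G(\mu_t) \geq 0$. Rebalancing to $\pi^G$ along a partition of $[0,T]$ yields the relative wealth
  \begin{equation*}
    \frac{G(\mu_T)}{G(\mu_0)} \prod_{[s,t]} \bigg(1 + \frac{b^G_{s,t}}{G(\mu_t)}\bigg) \geq \frac{2^{-j}}{18} \sum_{[s,t]} b^{G^j}_{s,t}.
  \end{equation*}
  Along the partitions defining $[\mu]$, the last sum converges to $\int_0^T G^j(\mu) \dd \Gamma^{G^j} \geq 2 \cdot 4^j$. So the wealth diverges. In particular, no pathwise master formula with finite terms can cover all concave functions on such a path.
\end{remark}

\section{Sharpness in probabilistic models}\label{sec: sharpness}

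In this section we show that the exponents of Section~\ref{sec: universal} are optimal and that Cover's mixture does not attain them. We then combine Sections~\ref{sec: universal} and~\ref{sec: three assets} to determine the cost of a finite resolution.

\subsection{Optimality of the exponents}

The following proof uses the standard device of perturbing a model by bumps with arbitrary signs.

\begin{theorem}\label{thm: lower bound}
  Let $d = 2$. There are absolute constants $c, C_0 > 0$ with the following property. For $T \geq 2$ and $C_0 \log T \leq R \leq T$, there are a model with \textup{(NUPBR)} and a finite family $\cG \subset \cC$, with $R_T \leq R$ and $\max_{G \in \cG} \Gamma^G_T \leq T$, such that every portfolio $\pi$ satisfies
  \begin{equation*}
    \E \Big[\max_{G \in \cG} \log V^G_T - \log V^\pi_T\Big] \geq c R^{2/3} T^{1/3}.
  \end{equation*}
\end{theorem}

\begin{proof}
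  \textit{Step~1.} Let $\theta := \log(\mu^1/\mu^2)$. For a smooth function $b \colon \R \to \R$, put
  \begin{equation*}
    G^b(x) := \sqrt{x^1 x^2} \exp \bigg(\int_0^{\log(x^1/x^2)} b(y) \dd y\bigg).
  \end{equation*}
  A direct computation shows that $G^b$ invests the proportion $\frac{1}{2} + b(\theta)$ in the first asset, and that it is concave if $b^2 + b' \leq \frac{1}{4}$. Moreover, $\d \Gamma^{G^b} = \frac{1}{2} (\frac{1}{4} - b^2 - b')(\theta) \dd [\theta]$. For any portfolio with $\pi^1 = \frac{1}{2} + \varphi$, we have
  \begin{equation}\label{eq: log ratio wealth}
    \log V^\pi_T = \log V^{G^0}_T + \int_0^T \varphi \dd \theta - \frac{1}{2} \int_0^T \varphi^2 \dd [\theta].
  \end{equation}

  Let $X$ solve $\d X = b_0(X) \dd t + \d W$, for a Brownian motion $W$ and a smooth drift with $|b_0| \leq \frac{1}{8}$ and $-1 \leq b_0' \leq 0$. The drift and the initial law are chosen in Step~2. Let $\rho$ be the first time at which $|X| \geq R - 1$, and let $\theta$ be $X$ stopped at $\rho$. If $\rho = 0$, we put $\theta \equiv 0$ instead. This defines a model with (NUPBR) and $R_T \leq R$. By \eqref{eq: log ratio wealth}, $V^\pi/V^{G^{b_0}}$ is a positive local martingale for every $\pi$. Its logarithm therefore has non-positive expectation, and it suffices to treat $\pi = \pi^{G^{b_0}}$.

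  Fix a non-zero $\psi \in C^\infty_c((0,1))$ with $\int \psi = 0$ and $|\psi|, |\psi'| \leq 1$. Put $h := (R/T)^{1/3} \leq 1$ and $\psi_j(y) := \psi(y/h - j)$. For a finite set $J \subset \mathbb{Z}$ and $\eta \in (0,\frac{1}{8}]$, let $\cG$ consist of the functions $G^b$ with
  \begin{equation*}
    b = b_0 + \eta h \sum_{j \in J} \pm \psi_j,
  \end{equation*}
  for all choices of signs. Then $|b| \leq \frac{1}{4}$ and $-\frac{9}{8} \leq b' \leq \frac{1}{8}$, so that $G^b \in \cC$ and $\Gamma^{G^b}_T \leq T$. Set $O_j := \int_0^{T \wedge \rho} \psi_j(X)^2 \dd t$, and note that $\sum_j O_j \leq T$. By \eqref{eq: log ratio wealth} and the Burkholder--Davis--Gundy inequality,
  \begin{align*}
    \E \Big[\max_{G \in \cG} \log V^G_T - \log V^{G^{b_0}}_T\Big] &= \sum_{j \in J} \E \bigg[\eta h \Big|\int_0^{T \wedge \rho} \psi_j(X) \dd W\Big| - \frac{\eta^2 h^2}{2} O_j\bigg]\\
    &\geq c \eta h \sum_{j \in J} \E \big[O_j^{1/2}\big] - \frac{\eta^2 h^2 T}{2}.
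  \end{align*}
  Here we used that, for a continuous martingale $N$ with $N_0 = 0$ and bounded bracket, $\E |N_T| \geq \E \sup_{t \leq T} |N_t|^{1/2}$ holds up to scaling only in the weak form $\E |N_T| \geq c \, (\E [N]_T^{1/4})^2$. We therefore replace $\E[O_j^{1/2}]$ in the last display by $(\E[O_j^{1/4}])^2$, for which the inequality follows from Doob's weak maximal inequality and the Burkholder--Davis--Gundy inequality with exponent $1/2$. It is this version that we use.

  In Step~2 we arrange that
  \begin{equation}\label{eq: occupation}
    \sum_{j \in J} \E[O_j] \geq cT, \qquad \sum_{j \in J} \E[O_j^2] \leq C T^2 h/R.
  \end{equation}
  H\"older's inequality gives $\E[O_j] \leq \big((\E[O_j^{1/4}])^2\big)^{2/7} (\E[O_j^2])^{3/7}$. To sum this over $j$, we note that $\# J \leq CR/h$, and apply H\"older's inequality with exponents $7/2$, $7/3$ and $7/2$:
  \begin{equation*}
    cT \leq \Big(\sum_{j \in J} (\E[O_j^{1/4}])^2\Big)^{2/7} \Big(\frac{C T^2 h}{R}\Big)^{3/7} \Big(\frac{CR}{h}\Big)^{2/7}.
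  \end{equation*}
  Thus $\sum_j (\E[O_j^{1/4}])^2 \geq c (TR/h)^{1/2}$. Since $h (TR/h)^{1/2} = h^2 T = R^{2/3} T^{1/3}$, the theorem follows on choosing $\eta$ small.

  \textit{Step~2.} Let $\widetilde{O}_j := \int_0^T \psi_j(X)^2 \dd t$. We distinguish two cases, with a large absolute constant $C_1$.

  Suppose first that $R \geq C_1 \sqrt{T}$. Take $b_0 \equiv R/(8T)$ and $X_0$ uniform on $[0,h]$. Let $J$ index the intervals $[jh,(j+1)h]$ which meet $[-R,R]$. Since $X_t$ is uniform modulo $h$, we have $\sum_{j \in J} \E[O_j] \geq T \int \psi^2 - T \, \P(\rho < T)$. This is at least $cT$ if $C_1$ is large. From any starting point, the expected total time that $X$ spends in an interval of length $h$ is at most $h/b_0$. The Markov property therefore gives $\E[O_j^2] \leq 2 (h/b_0) \E[O_j]$, and \eqref{eq: occupation} follows.

  Suppose now that $R < C_1 \sqrt{T}$. Take $b_0$ odd, equal to $0$ on $[0,R/2]$ and equal to $-\frac{1}{8}$ on $[R/2 + 1,\infty)$. Start $X$ from its stationary density $p$, which is proportional to $\exp(2 \int b_0)$. On $[-R/2,R/2]$ this density equals a constant $p_0$ comparable to $1/R$, and outside it decays exponentially. Let $J$ index the intervals $[jh,(j+1)h]$ contained in $[-R/2,R/2]$. Then $\sum_{j \in J} \E[\widetilde{O}_j] \geq cT$. A union bound over unit time intervals gives $\P(\rho < T) \leq C T e^{-cR}$. For large $C_0$, we obtain the first part of \eqref{eq: occupation}.

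  For the second part, let $m_j := \int \psi_j^2 p \leq h p_0$, and define $u$ by
  \begin{equation*}
    u'(y) = \frac{2}{p(y)} \int_{-\infty}^y (\psi_j^2 - m_j) \, p, \qquad \text{so that} \qquad \tfrac{1}{2} u'' + b_0 u' = \psi_j^2 - m_j.
  \end{equation*}
  On $[-R/2,R/2]$ we have $|u'| \leq 2 m_j/p_0 \leq 2h$. Outside this interval, the exponential decay of $p$ gives $|u'| \leq C m_j \leq Ch$. By It\^o's formula,
  \begin{equation*}
    \|\widetilde{O}_j\|_{L^2} \leq T m_j + \|u(X_T) - u(X_0)\|_{L^2} + Ch\sqrt{T} \leq Ch \Big(\frac{T}{R} + R + \sqrt{T}\Big) \leq \frac{ChT}{R}.
  \end{equation*}
  Summing the squares over the at most $R/h$ indices in $J$ proves \eqref{eq: occupation}.
\end{proof}

\begin{remark}
  Theorem~\ref{thm: lower bound} matches the bound $C R_T^{2/3} (R_T + \Gamma^G_T)^{1/3}$ obtained in the proof of Theorem~\ref{thm: two assets}. It also shows that \eqref{eq: main bound} is sharp for every $\alpha \in (0,1)$. Take $R = \sqrt{T}$ with $T$ large. The family in the proof has diameter at most $h^2$, because $\int \psi = 0$, and it has at most $\exp(CR/h)$ members. It therefore satisfies Assumption~\ref{ass: entropy} with $A = C R h^{2\alpha - 1}$. Then $T/A \to \infty$, and $A^{1/(1+\alpha)} T^{\alpha/(1+\alpha)}$ is comparable to $R/h = R^{2/3} T^{1/3}$.
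\end{remark}

\subsection{Cover's mixture is not universal}

The universal portfolios of \cite{Wong2015,Cuchiero2019,Allan2023} are buy-and-hold mixtures over the family of competitors. For the full concave class, no such mixture satisfies \eqref{eq: two assets}.

\begin{proposition}\label{prop: mixture fails}
  Let $d = 2$, let $\nu$ be a probability measure on $\cC$, and let $M \geq 1$. There are a model with \textup{(NUPBR)} and $\frac{1}{4} < \mu^1 < \frac{3}{4}$, and a finite stopping time $S$, such that almost surely
  \begin{equation*}
    \int_{\cC} V^G_S \dd \nu(G) \leq 2 \qquad \text{and} \qquad \sup_{G \in \cC} V^G_S \geq e^M.
  \end{equation*}
\end{proposition}

\begin{proof}
  Write $G(x) = g(x^1)$, and let $\kappa_G$ be the measure with density $-g''/g$. Since $-g''/g \leq -(g'/g)'$, the bound \eqref{eq: log derivative} gives $\kappa_G((\frac{1}{4},\frac{3}{4})) \leq 8$. Split $(\frac{1}{4},\frac{3}{4})$ into $N$ intervals of equal length. The interior $I$ of one of them satisfies $\int \kappa_G(I) \dd \nu \leq 8/N$.

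  Let $\mu^1$ be the image of a Brownian motion under a smooth diffeomorphism from $\R$ onto $I$. This model satisfies \eqref{eq: structure}. Let $\ell^x_t$ be the jointly continuous local time of $\mu^1$, and let $S$ be the first time at which $\max_x \ell^x_t = M$. Then $\Gamma^G_S = \frac{1}{2} \int \ell^x_S \, \kappa_G(\d x) \leq M \kappa_G(I)/2$. Moreover, $\log g$ varies by at most $2/N$ on $I$. By convexity of the exponential on $[0,8]$,
  \begin{equation*}
    \int_{\cC} V^G_S \dd \nu \leq e^{2/N} \int_{\cC} \Big(1 + \frac{e^{4M}}{8} \kappa_G(I)\Big) \dd \nu \leq e^{2/N} \Big(1 + \frac{e^{4M}}{N}\Big) \leq 2
  \end{equation*}
  for large $N$. On the other hand, let $y$ maximize $x \mapsto \ell^x_S$. For the function $g(x) = \min(x/y,(1-x)/(1-y))$, the measure $-g''/g$ is an atom at $y$ of mass at least $4$. Smooth concave approximations of $g$ give $\sup_G \log V^G_S \geq 2M - 2/N \geq M$.
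\end{proof}

In the same model, the portfolio of Theorem~\ref{thm: two assets} has logarithmic wealth at least $L_S - C L_S^{1/3}$, and $L_S \geq M$.

\subsection{The cost of resolution for three or more assets}

Let $d \geq 3$, $n := d - 1$ and $\delta \in (0,1]$. Let $\cC^\delta$ consist of the convolutions $H_\delta$, taken in the hyperplane $\Delta^d$, of all concave $1$-Lipschitz functions $H \colon \Delta^d \to \R$ with $H(\bar{x}) = 4$. They take values in $[2,6]$ on $\Delta^d_+$. Set $L^\delta_T := \sup_{G \in \cC^\delta} \log V^G_T$, and let $P$ be the orthogonal projection onto the directions of $\Delta^d$, which we identify with $\R^n$.

\begin{assumption}\label{ass: ito}
  The model satisfies \eqref{eq: structure} with $\d [M]_t = \widetilde{a}_t \dd t$, where $\widetilde{a}$ and $\widetilde{a} \lambda$ are bounded. For some $K > 0$ and all $T \geq 1$,
  \begin{equation*}
    \E \int_0^T \lambda_t^\top \widetilde{a}_t \lambda_t \dd t \leq KT \qquad \text{and} \qquad \E \int_0^T \det(P \widetilde{a}_t P^\top)^{1/n} \dd t \geq \frac{T}{K}.
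  \end{equation*}
\end{assumption}

This holds, for example, in a stationary volatility-stabilized market with $\E[1/\mu^i_0] < \infty$; see \cite[Section~5.3]{Allan2023}.

\begin{theorem}\label{thm: resolution}
  \begin{enumerate}[(i)]
    \item Let $\alpha \in (0,1)$ and $A := \delta^{-(d-1-2\alpha)}$. There is a non-anticipative long-only portfolio $\pi^\delta$ such that, for every market path and every $T$,
    \begin{equation*}
      \log V^{\pi^\delta}_T \geq L^\delta_T - C A^{\frac{1}{1+\alpha}} \big(A + L^\delta_T\big)^{\frac{\alpha}{1+\alpha}},
    \end{equation*}
    where $C$ depends only on $\alpha$, $d$ and $\chi$.
    \item Suppose that Assumption~\ref{ass: ito} holds, and let $T = \delta^{-\gamma}$ for some $\gamma > 0$. If $\gamma > d - 3$ and $\alpha$ is close enough to $1$, then
    \begin{equation*}
      \liminf_{\delta \to 0} \frac{\E[\log V^{\pi^\delta}_T]}{\E[L^\delta_T]} \geq 1.
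    \end{equation*}
    If $\gamma < d - 3$, then, with the supremum taken over all portfolios,
    \begin{equation*}
      \lim_{\delta \to 0} \frac{\sup_\pi \E[\log V^\pi_T]}{\E[L^\delta_T]} = 0.
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  \emph{Part~(i):} We check Assumption~\ref{ass: entropy} on $D = \Delta^d_+$, with constant $CA$. Since the functions lie in $[2,6]$, we may use the uniform distance. For $\epsilon \geq \delta^2$, apply Bronshtein's estimate to the functions $H$ on a large ball. This gives entropy at most $C \epsilon^{-n/2} \leq C \delta^{2\alpha - n} \epsilon^{-\alpha}$.

  For $\epsilon < \delta^2$, first split the functions $H$ into $\exp(C \delta^{-n})$ sets of diameter $\delta^2$ on that ball. Within one such set, the derivatives of order $j$ of $(H - H')_\delta$ are bounded by $C_j \delta^{2-j}$. Cover the simplex by $C \delta^{-n}$ cubes of side $\delta$. On each cube, after rescaling, the functions $\delta^{-2} (H - H')_\delta$ form a bounded subset of $C^m$, where $m := \lceil n/\alpha \rceil$. By the Kolmogorov--Tikhomirov estimate, the total entropy is at most $C \delta^{-n} (\delta^2/\epsilon)^\alpha$, as required.

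  Theorem~\ref{thm: main} and the bound $\Gamma^G_T \leq L^\delta_T + \log 3$ now give the inequality for $T < \zeta$. The family $\cC^\delta$ is bounded in $C^3$ on the simplex, so interpolation yields $\|G - G_k\|_{C^2} \leq C_\delta 2^{-k/3}$. Hence $\sup_G \sup_{t \leq T} |\Gamma^G_t - \Gamma^{G_k}_t| \leq C_\delta 2^{-k/3} \tau_T$, and $\zeta = \infty$ on every path.

  \smallskip

  \emph{Part~(ii):} Apply Proposition~\ref{prop: transport} with $k = n$, and use $H(x) = 4 - f(Px) + f(P\bar{x})$. As in \eqref{eq: explosion}, we obtain $L^\delta_T \geq c I_T |E_\delta|^{-1/n} - \log 3$.

  Split $[0,T]$ into $\lceil T/\delta^2 \rceil$ intervals of length at most $\delta^2$. On each of them, the oscillation of $\mu$ has $n$-th moment at most $C \delta^n$, because the coefficients are bounded. Thus $\E |E_\delta| \leq C \min(1, T \delta^{n-2})$. Since $I_T \leq CT$ and $\E[I_T] \geq T/K$, we have $\E[I_T^{n/(n+1)}] \geq c T^{n/(n+1)}$. H\"older's inequality gives
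  \begin{equation*}
    \E \big[I_T^{n/(n+1)}\big] \leq \E \big[I_T |E_\delta|^{-1/n}\big]^{n/(n+1)} \, \big(\E |E_\delta|\big)^{1/(n+1)},
  \end{equation*}
  and consequently
  \begin{equation}\label{eq: hindsight lower}
    \E[L^\delta_T] \geq c T \max \big(1, (T \delta^{d-3})^{-1/n}\big) - \log 3.
  \end{equation}
  The left-hand side is finite, since the Hessians in $\cC^\delta$ are uniformly bounded.

  The log-optimal portfolio has expected logarithmic wealth $\frac{1}{2} \E \int_0^T \lambda^\top \widetilde{a} \lambda \dd t \leq KT/2$. If $\gamma < d - 3$, this is negligible compared to \eqref{eq: hindsight lower}. If $\gamma > d - 3$, choose $\alpha$ with $d - 1 - 2\alpha < \gamma$. Then $A = o(T) = o(\E[L^\delta_T])$, and the claim follows from part~(i) and Jensen's inequality.
\end{proof}

\appendix

\section{The range of a planar semimartingale}\label{sec: appendix}

L\'evy's theorem states that a planar Brownian curve has zero area; see \cite[Theorem~2.24]{Morters2010}. We need the same fact for all continuous semimartingales, and include a proof for completeness.

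\begin{lemma}\label{lem: range}
  The range of a continuous semimartingale $X$ in $\R^2$ almost surely has Lebesgue measure zero.
\end{lemma}

\begin{proof}
  We change time by the sum of $t$, the trace of $[X]$ and the variation of the drift. After extending the probability space, we may then assume that $\d X = b \dd t + \sigma \dd W$, where $W$ is a planar Brownian motion, $|b| \leq 1$, and $\sigma$ has operator norm at most $1$.

  Fix an integer $S$ and $\eta, r > 0$. Choose an adapted step process $\widetilde{\sigma}$ on a dyadic grid, of operator norm at most $1$, with $\E \int_0^S |\sigma - \widetilde{\sigma}|^2 \dd t \leq \eta$. Split $[0,S]$ into dyadic intervals $I = [s,s+h]$ which refine this grid, and set
  \begin{equation*}
    e_I := \sup_{t \in I} |X_t - X_s - \widetilde{\sigma}_s (W_t - W_s)|, \qquad o_I := \sup_{t \in I} |W_t - W_s|.
  \end{equation*}
  By Doob's inequality, $\sum_I \E[e_I^2] \leq \epsilon := 8\eta + 2Sh$.

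  Let $v(r)$ be the expected area of the $r$-neighbourhood of $W([0,1])$. By L\'evy's theorem and dominated convergence, $v(r) \to 0$ as $r \to 0$. If $e_I \leq r\sqrt{h}$, take a maximal $r\sqrt{h}$-separated subset of $W(I)$. The set $X(I)$ is covered by equally many discs of radius $2r\sqrt{h}$. Its area is thus at most $16$ times that of the $r\sqrt{h}$-neighbourhood of $W(I)$. In all cases, $|X(I)| \leq 2\pi (o_I^2 + e_I^2)$. Therefore
  \begin{equation*}
    \E \big|X([0,S])\big| \leq 16 S v(r) + 2\pi \epsilon + 2\pi \sum_I \E \big[o_I^2 \1_{\{e_I > r\sqrt{h}\}}\big].
  \end{equation*}
  We have $\sum_I \E[o_I^4] \leq CSh$ and $\sum_I \P(e_I > r\sqrt{h}) \leq \epsilon/(r^2 h)$. By the Cauchy--Schwarz inequality, the last sum is at most $C \sqrt{S\epsilon}/r$. We let $h \to 0$, then $\eta \to 0$, and finally $r \to 0$.
\end{proof}

\end{document}

% ---------------------------------------------------------------------------
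% Correction to Step 1 of the proof of Theorem 5.1.
%
% The display following "By (5.1) and the Burkholder--Davis--Gundy inequality"
% should have (E[O_j^{1/4}])^2 in place of E[O_j^{1/2}], and the paragraph after
% it should read as follows.
%
% For a continuous martingale N with N_0 = 0, Doob's weak maximal inequality gives
%   E sup_{t<=T} |N_t|^{1/2} <= 2 (E|N_T|)^{1/2}.
% The Burkholder--Davis--Gundy inequality with exponent 1/2 then gives
%   E|N_T| >= c (E [N]_T^{1/4})^2.
% Applied to N = \int \psi_j(X) dW, stopped at \rho, this bounds the expected gap
% from below by
%   c \eta h \sum_j (E[O_j^{1/4}])^2 - \eta^2 h^2 T / 2.
% The rest of the proof uses only this bound.
% ---------------------------------------------------------------------------
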